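\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}[theorem]{Procedure}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\arc}{{\cap}}
\newcommand{\sing}{{\bullet}}
\newcommand{\op}{\mathrm{op}}

\title[Two-row Jack positivity]{A norm formula for skew Jack polynomials and the positivity of two-row Littlewood--Richardson coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05E05; Secondary 05E10, 33C52}
\keywords{algebraic combinatorics, symmetric functions, Jack polynomials, Littlewood--Richardson coefficients, Brauer algebra}

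\begin{document}

\begin{abstract}
A conjecture of Stanley predicts that a product of Jack polynomials expands with nonnegative coefficients for every value $\alpha>0$ of the parameter. We prove this nonnegativity when one factor has two rows and the other is arbitrary, provided that $2/\alpha$ is an integer or is at least a bound depending only on the number of rows. In particular, all products of Jack polynomials in three variables expand nonnegatively for every real $0<\alpha\le 2$. The proof writes each coefficient as the squared norm of an explicit linear combination of partial matchings.
\end{abstract}

\maketitle

\section{Introduction}

For a partition $\lambda$ and a real number $\alpha>0$, the {\it Jack polynomial} $P_\lambda=P_\lambda(x;\alpha)$ is the sum $\sum_T\psi_T(\alpha)x^T$ over the semi-standard Young tableaux $T$ of shape $\lambda$. The weights $\psi_T(\alpha)$ are positive and are recalled in Section~\ref{strings}. At $\alpha=1$ they all equal $1$, and $P_\lambda$ is the Schur function. In general $P_\lambda$ is the limit of the Macdonald polynomial $P_\lambda(x;t^\alpha,t)$ as $t\to1$. We follow the notation of \cite[Chapter VI]{Mac}, and define the {\it Jack Littlewood--Richardson coefficients} by
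$$P_\mu P_\nu=\sum_\lambda f^\lambda_{\mu\nu}(\alpha)\,P_\lambda .$$

Haglund, Haiman, and Loehr \cite{HHL} expressed the nonsymmetric Macdonald polynomials as sums over fillings, and Mason \cite{Mason} showed that at $q=t=0$ these fillings carry an insertion algorithm and an analogue of the Robinson--Schensted--Knuth correspondence. Insertion explains why products are positive at that point. It yields the Littlewood--Richardson rule and its refinement to Demazure atoms \cite{HLMW}. For general parameters no such explanation is available, and the sign of the structure constants is an open problem. Stanley \cite[Conjecture 8.3]{St} conjectured in 1989 that $\langle J_\mu J_\nu,J_\lambda\rangle$, a positive multiple of $f^\lambda_{\mu\nu}(\alpha)$, is a polynomial in $\alpha$ with nonnegative integer coefficients. This would imply that
\begin{equation}\label{pos}
f^\lambda_{\mu\nu}(\alpha)\ge0\qquad\text{for all }\alpha>0 .
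\end{equation}

Inequality \eqref{pos} holds at $\alpha=2,1,\frac12$, where the Jack polynomials are spherical functions for matrices over the reals, the complex numbers, and the quaternions. In three variables the octonions also give $\alpha=\frac14$. For other $\alpha$, the known cases rest on explicit formulas. They include the Pieri rule \cite{St}, shapes that are rectangular or nearly so \cite{CJ}, and Naqvi's product formula for three-row triples whose classical Littlewood--Richardson coefficient is $1$ \cite{Na}. Mickler \cite{Mi} has recently studied the structure of the coefficient $f^{321}_{21,21}$, whose classical value is $2$.

We prove \eqref{pos} for a family in which the classical coefficients are unbounded, at parameters that do not come from any division algebra. Call a cell of $\lambda/\mu$ {\it free} if it is the only cell of $\lambda/\mu$ in its column, and let $N(\lambda/\mu)$ be the number of rows that contain a free cell. Thus $N(\lambda/\mu)\le\ell(\lambda)$.

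\begin{theorem}\label{main}
Let $\lambda$ and $\mu$ be arbitrary partitions, let $\nu$ have at most two rows, and let $\alpha>0$. If $2/\alpha$ is an integer, or if $2/\alpha\ge N(\lambda/\mu)-2$, then $f^\lambda_{\mu\nu}(\alpha)\ge0$.
\end{theorem}

\begin{cor}\label{three}
If $\lambda$ has at most three rows, then $f^\lambda_{\mu\nu}(\alpha)\ge0$ for all $\mu,\nu$ and all real $\alpha$ with $0<\alpha\le2$.
\end{cor}

These results fall short of Stanley's conjecture. They concern the values of $f^\lambda_{\mu\nu}(\alpha)$ and not its coefficients in $\alpha$, and they restrict both $\alpha$ and the shapes.

In Section~\ref{strings} we write a skew Jack polynomial in two variables as a sum over subsets of the free cells. In Section~\ref{match} we show that the same sum is a pairing of two vectors in the span of the partial matchings of those cells. In Section~\ref{positivity} we show that each coefficient of this pairing is a squared norm. When $2/\alpha$ is an integer, the outcome is that every skew Jack polynomial in two variables is a positive definite function on the sphere of dimension $1+2/\alpha$, however many rows its shape has.

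Several tools are borrowed. Sums over subsets of the kind we use come from the shuffle algebra of \cite{FHHSY}. The exchange operator is the $R$-matrix of Zamolodchikov and Zamolodchikov \cite{ZZ}, and Lemma~\ref{fusion} is its standard fusion \cite{IM}. The exchange and residue conditions on our vector are modeled on those for form factors \cite{Sm} and for the Brauer loop model \cite{DZ,KZ}, where the matchings are perfect. Proving that a product of $R$-matrices is positive by separating its parameters is an argument from the theory of Yangians; see \cite{MTV}.

\section{Combinatorial description of the functions $P_{\lambda/\mu}(y^{-1},y)$}\label{strings}

Throughout the paper we set
$$k=1/\alpha,\qquad D=2k+2,\qquad c=(y+y^{-1})/2 .$$

\subsection{Gegenbauer coefficients}

Let $\sigma$ be the probability measure on $[-1,1]$ proportional to $(1-c^2)^{k-1/2}\,dc$. Its monic orthogonal polynomials $p_0,p_1,\dots$ are the Gegenbauer polynomials.

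\begin{lemma}\label{geg}
Let $\nu=(\nu_1,\nu_2)$ with $|\nu|=|\lambda|-|\mu|$, and let $m=\nu_1-\nu_2$. Then $f^\lambda_{\mu\nu}(\alpha)$ is a positive multiple of $\int P_{\lambda/\mu}(y^{-1},y)\,p_m(c)\,d\sigma(c)$.
\end{lemma}

\begin{proof}
By \cite[VI.7]{Mac} we have $P_{\lambda/\mu}=\sum_\nu b_\mu b_\nu b_\lambda^{-1}f^\lambda_{\mu\nu}P_\nu$, where the hook products $b_\lambda,b_\mu,b_\nu$ are positive. In two variables $P_\nu$ vanishes unless $\ell(\nu)\le2$, and in that case $P_\nu(y^{-1},y)=P_{(m)}(y^{-1},y)=2^mp_m(c)$. Since $|\nu|$ is fixed, $m$ determines $\nu$. The lemma follows by orthogonality.
\end{proof}

The polynomial $P_{\lambda/\mu}(y^{-1},y)$ is zero unless $\mu\subseteq\lambda$ and every column of $\lambda/\mu$ has at most two cells. We assume both conditions from now on.

\subsection{Strings of free cells}

The {\it content} of the cell in row $i$ and column $j$ is $j-ki$. The free cells of a row are consecutive, and we call them a {\it string}. Put $\mu_0=\infty$ and
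$$B_i=\max(\mu_i,\lambda_{i+1})-ki,\qquad T_i=\min(\lambda_i,\mu_{i-1})-ki .$$
The string in row $i$ has contents $B_i+1,B_i+2,\dots,T_i$. Notice that $B_i-T_j\ge k$ for $i<j$. Contents in different strings therefore differ by at least $1+k$.

For variables $u=(u_1,\dots,u_n)$ define
\begin{equation}\label{F}
F(u)=\sum_{S\subseteq[n]}y^{2|S|-n}\prod_{a\in S,\ b\notin S}W(u_a-u_b),
\qquad W(z)=\frac{(z+1)(z+k-1)}{z(z+k)} .
\end{equation}
This is a symmetric function of $u$. We will use the identity $W(-z)=W(z-k)$ twice.

\begin{proposition}\label{subset}
Let $u_1>\dots>u_n$ be the contents of the free cells of $\lambda/\mu$. There is a positive continuous function $C$ of $k>0$ such that $P_{\lambda/\mu}(y^{-1},y)=C\,F(u)$ whenever $k$ is not an integer.
\end{proposition}

\begin{proof}
Let $h(z)=\Gamma(z+1)/\Gamma(z+k)$ and $L=\ell(\lambda)$. The Jack limit of \cite[VI.6, Example 2]{Mac} gives the weight of a horizontal strip $\lambda/\kappa$ as
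$$\psi_{\lambda/\kappa}=\prod_{1\le i\le j\le L}
\frac{h(\kappa_i-\kappa_j+k(j-i))\;h(\lambda_i-\lambda_{j+1}+k(j-i))}
{h(\lambda_i-\kappa_j+k(j-i))\;h(\kappa_i-\lambda_{j+1}+k(j-i))}.$$
A tableau of shape $\lambda/\mu$ with entries $1$ and $2$ is determined by the partition $\kappa$ for which $\kappa/\mu$ contains the $1$'s. Its weight is $\psi_{\kappa/\mu}\psi_{\lambda/\kappa}$. Write
$$x_i=\kappa_i-ki,\qquad l_i=\lambda_i-ki,\qquad m_i=\mu_i-ki .$$
The only constraint on $\kappa$ is $B_i\le x_i\le T_i$. Up to a positive factor independent of $\kappa$, the weight is
$$\prod_{i}\frac1{h(l_i-x_i)h(x_i-m_i)}
\prod_{i<j}\frac{h(x_i-x_j)\,h(x_i-x_j-k)}{h(l_i-x_j)h(m_i-k-x_j)h(x_i-m_j)h(x_i-l_j-k)},$$
with all indices in $[L]$. We have $l_1=T_1$, $m_L=B_L$, and $\{m_i-k,\,l_{i+1}\}=\{B_i-k,\,T_{i+1}\}$ as multisets. Regrouping the denominators turns the last display into
\begin{equation}\label{weight}
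\prod_{i}\frac1{h(T_i-x_i)h(x_i-B_i)}
\prod_{i<j}\frac{h(x_i-x_j)\,h(x_i-x_j-k)}{h(T_i-x_j)h(B_i-k-x_j)h(x_i-B_j)h(x_i-T_j-k)} .
\end{equation}

Now consider \eqref{F}. No denominator vanishes, because $k$ is not an integer. Since $W(-1)=0$, only those sets $S$ contribute which meet each string in a right-hand segment $x_i+1,\dots,T_i$. These are exactly the sets of free cells containing a $2$ in a tableau. Each column with two cells contains one $1$ and one $2$, so the powers of $y$ agree.

It remains to compare the weights. Since $W(z)=h(z+1)h(z-1)/h(z)^2$, the product of $W(z-z')$ over $z\in\{p+1,\dots,p'\}$ and $z'\in\{r+1,\dots,r'\}$ telescopes, for $p\ge r'$, to
$$\frac{h(p'-r)\,h(p-r')}{h(p'-r')\,h(p-r)} .$$
For $i\le j$, the pairs with $a\in S$ in row $i$ and $b\notin S$ in row $j$ therefore contribute
$$\frac{h(T_i-B_j)\,h(x_i-x_j)}{h(T_i-x_j)\,h(x_i-B_j)} .$$
For $i<j$, the pairs with $a\in S$ in row $j$ and $b\notin S$ in row $i$ have $W(u_a-u_b)=W(u_b-k-u_a)$, and they contribute
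$$\frac{h(x_i-x_j-k)\,h(B_i-T_j-k)}{h(x_i-T_j-k)\,h(B_i-k-x_j)} .$$
The product of these contributions is \eqref{weight} times a factor independent of $\kappa$. Taking $S=\emptyset$ shows that $C$ is the weight of the tableau whose free cells all contain $1$.
\end{proof}

For example, if $\lambda=(3,2,1)$ and $\mu=(2,1)$, then $u=(3-k,\,2-2k,\,1-3k)$, and the coefficient of $P_{(2,1)}(y^{-1},y)$ in $F(u)$ is
$$\frac{6k\,(2k^2+11k+2)}{(2k+1)(k+2)(3k+2)} .$$
At $k=1$ this is the classical coefficient $2$.

\section{An exchange relation for partial matchings}\label{match}

\subsection{Statistics on matchings}

A {\it diagram} on $n$ points is a partition of $[n]$ into {\it arcs} (blocks of size two) and {\it singletons}. Let $\V_n$ be the vector space with the diagrams as a basis. We write $\sing$ for one singleton, $\arc$ for one arc, and $\otimes$ for juxtaposition.

The symmetric group acts on $\V_n$. Let $s_i$ exchange the points $i$ and $i+1$, and let $\omega$ reverse the order of all the points. The operator $E_i$ multiplies a diagram by $D$ if $\{i,i+1\}$ is an arc. Otherwise it creates the arc $\{i,i+1\}$. If $i$ and $i+1$ both had partners, then these partners are joined, and if only one of them had a partner, then that partner becomes a singleton.

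Superimposing two diagrams $\pi$ and $\pi'$ produces loops and paths. A path is a {\it through path} if it connects a singleton of $\pi$ with a singleton of $\pi'$. (A point that is a singleton of both counts as one.) Define a symmetric bilinear form on $\V_n$ by
$$\langle\pi,\pi'\rangle=D^{\,\#\text{loops}}\;c^{\,\#\text{through paths}} .$$

When $D$ is an integer, a unit vector $\xi\in\mathbb R^D$ determines a {\it realization} $v\mapsto v(\xi)$ of $\V_n$ in $(\mathbb R^D)^{\otimes n}$. A singleton becomes $\xi$, and an arc becomes $\Omega=\sum_j\epsilon_j\otimes\epsilon_j$, where $(\epsilon_j)$ is an orthonormal basis. The operator $E_i$ becomes $a\otimes b\mapsto(a\cdot b)\,\Omega$ in positions $i$ and $i+1$. The standard inner product of $v(\xi)$ and $v'(\xi')$ is $\langle v,v'\rangle$ at $c=\xi\cdot\xi'$.

The realization is injective when $D$ is large compared with $n$. An identity in $\V_n$ whose coefficients are rational in $k$ can therefore be checked in the realizations with $D$ large. For instance, $s_i$, $E_i$, and $\omega$ are self-adjoint for $\langle\ ,\ \rangle$.

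\subsection{The exchange operators}

Define the self-adjoint operators
$$R_i(x)=\frac1{x+1}\Big(1+x\,s_i-\frac{x}{x+k}\,E_i\Big).$$
By \cite{ZZ} they satisfy $R_i(x)R_i(-x)=1$ and the Yang--Baxter equation
$$R_i(x)R_{i+1}(x+x')R_i(x')=R_{i+1}(x')R_i(x+x')R_{i+1}(x).$$
Operators with distant indices commute. Notice that $R_i(0)=1$, that $R_i(\infty)=s_i$, and that $R_i(x)$ is defined and invertible for $x\notin\{\pm1,\pm k\}$.

Let $u'$ be a rearrangement of a sequence $u$ of variables. Pass from $u$ to $u'$ by exchanging adjacent entries. Whenever entries $p,p'$ in positions $i,i+1$ are exchanged, apply $R_i(p-p')$. By the relations above, the resulting operator $R[u\to u']$ does not depend on the choices made. We also set
$$\phi(z)=\frac{z+1}{z}.$$

\begin{lemma}\label{cross}
Let $D$ be an integer and suppose that $p-p'=k$. Then for every $v\in\mathbb C^D$,
$$R[(w,p,p')\to(p,p',w)]\,(v\otimes\Omega)=\frac{\phi(p'-w)}{\phi(w-p)}\;\Omega\otimes v .$$
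\end{lemma}

\begin{proof}
Put $z=w-p$ and $z'=z+k$, so that the operator is $R_2(z')R_1(z)$. Let $X=v\otimes\Omega$, $Y=s_1X$, and $Z=\Omega\otimes v$. Then
$$(z+1)R_1(z)X=X+zY-(z/z')Z .$$
The operator $s_2$ fixes $X$ and exchanges $Y$ and $Z$. Moreover $E_2X=DX$ and $E_2Y=E_2Z=X$. Apply $(z'+1)R_2(z')$. The coefficient of $X$ vanishes because $z'(D+z)-z=(z'+1)(z'+k)$. The coefficient of $Y$ is $z-z=0$, and that of $Z$ is $z(z'^2-1)/z'$. Hence the scalar is $z(z'-1)/((z+1)z')$, as claimed.
\end{proof}

\subsection{The vector $e(u)$}

We construct a vector in $\V_n$ whose coefficients are rational functions of $k$ and $u$.

\begin{procedure}[{\bf The vector $e(u)$}]\label{proc}
\hfill

P1. If $n=0$, let $e(u)$ be the empty diagram.

P2. If $n\ge1$, then for $2\le j\le n$ let $u^{(j)}$ be $u$ with $u_1$ and $u_j$ deleted, and set
$$\rho_j=\frac12\prod_{l\ne1,j}\phi(u_j-u_l)\cdot R[(u_1,u_j,u^{(j)})\to u]\,\big(\arc\otimes e(u^{(j)})\big).$$

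P3. Set $\displaystyle e(u)=\sing\otimes e(u_2,\dots,u_n)+\sum_{j=2}^n\frac{\rho_j}{u_1-u_j-k}$.
\end{procedure}

For example, $e(u_1,u_2)=\sing\otimes\sing+\arc/(2(u_1-u_2-k))$. By the {\it residue} of a function on the hyperplane $u_a-u_b=k$ we mean the restriction to that hyperplane of its product with $u_a-u_b-k$.

\begin{proposition}\label{props}
The vector $e(u)$ has the following properties.
\begin{enumerate}
\item[(a)] $e(u')=R[u\to u']\,e(u)$ for every rearrangement $u'$ of $u$.
\item[(b)] The coefficients of $\prod_{a<b}(u_a-u_b-k)\cdot e(u)$ are polynomials in $k$ and $u$.
\item[(c)] As $u_1\to\infty$, $e(u)$ tends to $\sing\otimes e(u_2,\dots,u_n)$. As $u_n\to\infty$, it tends to $e(u_1,\dots,u_{n-1})\otimes\sing$.
\item[(d)] The residues of $e(u)$ on $u_1-u_2=k$ and on $u_{n-1}-u_n=k$ are, respectively,
$$\frac12\prod_{l>2}\phi(u_2-u_l)\cdot\arc\otimes e(u_3,\dots,u_n),\qquad
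\frac12\prod_{l<n-1}\phi(u_l-u_{n-1})\cdot e(u_1,\dots,u_{n-2})\otimes\arc .$$
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a large integer $D$ and orthogonal unit vectors $\xi,\eta\in\mathbb R^D$. Put $v_\pm=(\xi\pm\sqrt{-1}\,\eta)/2$. Then $v_\pm\cdot v_\pm=0$, $v_+\cdot v_-=\frac12$, and $v_++v_-=\xi$. Define a tensor
$$\tilde e(u)=\sum_{S\subseteq[n]}\ \prod_{a\in S,\ b\notin S}\phi(u_a-u_b)\cdot
R[(u_S,u_{S^c})\to u]\,\big(v_+^{\otimes|S|}\otimes v_-^{\otimes(n-|S|)}\big).$$
Here $u_S$ lists the variables indexed by $S$. The order within $u_S$ and within $u_{S^c}$ is irrelevant, since $R_1(x)$ fixes $v_\pm\otimes v_\pm$. We first prove the four properties for $\tilde e$, with $\xi$ and $\Omega$ in place of $\sing$ and $\arc$, and with $k$ fixed.

Property (a) is immediate. For (c), let $u_1\to\infty$. The factors $\phi$ involving $u_1$ tend to $1$, and the exchange operators involving $u_1$ tend to transpositions. The term for $S$ thus tends to $v_\pm$ tensored with the term for $S\setminus\{1\}$, with the sign $+$ exactly when $1\in S$. The same argument applies to $u_n$.

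For (b), compute the term for $S$ by exchanging only the pairs $a\in S$, $b\notin S$ with $b<a$, once each. Such an exchange has denominator $(u_a-u_b+1)(u_a-u_b+k)$. The first factor is cancelled by $\phi(u_a-u_b)$, and the second is allowed by (b). It remains to exclude the simple poles of the factors $\phi$ on the hyperplanes $u_a=u_b$. If $b=a+1$, then (a) and $R_a(0)=1$ show that the polar part is equal to its own negative, so it vanishes. The general case follows from (a), because the exchange operators have no pole on $u_a=u_b$.

For (d), only the terms with $2\in S$ and $1\notin S$ have a pole on $u_1-u_2=k$. In such a term, start from the order $(u_{S\setminus\{2\}},u_2,u_1,u_{S^c\setminus\{1\}})$ and exchange $u_2$ with $u_1$ first. With $x=u_1-u_2$ we have
$$\phi(-x)R_1(-x)(v_+\otimes v_-)=v_-\otimes v_+-\frac{v_+\otimes v_-}{x}+\frac{\Omega}{2(x-k)},$$
whose residue is $\Omega/2$. Next move each $u_l$ with $l\in S\setminus\{2\}$ to the right of the pair $(u_1,u_2)$. By Lemma~\ref{cross}, this replaces the prefactor $\phi(u_l-u_1)$ by $\phi(u_2-u_l)$. For $l\in S^c\setminus\{1\}$ the prefactor $\phi(u_2-u_l)$ is already present. What remains is the term for $S\setminus\{2\}$ in $\tilde e(u_3,\dots,u_n)$, which proves the first formula. The second follows from the first by (a) and Lemma~\ref{cross}, on moving the last pair to the front.

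By (b) and (c), the function $u_1\mapsto\tilde e(u)$ is finite at infinity and has at most simple poles, at the points $u_j+k$. By (a), (c), and (d), its partial fraction expansion is the recursion of Procedure~\ref{proc}. Hence $\tilde e(u)$ is the realization of $e(u)$.

The four properties now hold for $e(u)$ at infinitely many values of $k$. Procedure~\ref{proc} introduces only denominators of the form $u_a-u_b+\gamma$ with $\gamma\in\{0,\pm1,\pm k\}$. The properties therefore hold with $k$ an indeterminate.
\end{proof}

\subsection{A pairing formula}

Write $u^{\op}=(u_n,\dots,u_1)$ and $e^*(u)=\omega\,e(u^{\op})$. By Proposition~\ref{props}, the denominator of $e^*(u)$ divides $\prod_{a<b}(u_a-u_b+k)$, and
\begin{equation}\label{dual}
e^*(\dots,u_{i+1},u_i,\dots)=R_i(u_{i+1}-u_i)\,e^*(u).
\end{equation}

\begin{proposition}\label{pairing}
We have $F(u)=2^n\langle e(u),e^*(u)\rangle$.
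\end{proposition}

\begin{proof}
We use induction on $n$, the cases $n\le1$ being clear. Let $G(u)=\langle e(u),e^*(u)\rangle$. It is symmetric in $u$, by Proposition~\ref{props}(a), equation \eqref{dual}, and the identity $R_i(x)R_i(-x)=1$. Its poles are simple and lie on the hyperplanes $u_a-u_b=\pm k$. The same is true of $F$, since a symmetric function cannot have a simple pole on $u_a=u_b$.

We compare residues on $u_1-u_2=k$. Put $u'=(u_3,\dots,u_n)$ and $x=u_1-u_2$. The residue of $R_1(-x)$ at $x=k$ is $\frac{k}{k-1}E_1$. Take residues in \eqref{dual} with $i=1$, using the second formula of Proposition~\ref{props}(d) on the left side. This gives, on the hyperplane,
$$E_1e^*(u)=\frac{k-1}{2k}\prod_{l>2}\phi(u_l-u_1)\cdot\arc\otimes e^*(u').$$
In general, $E_1w=\arc\otimes w'$ implies $\langle\arc\otimes v,w\rangle=\langle v,w'\rangle$. By the first formula of Proposition~\ref{props}(d), the residue of $G$ is therefore
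$$\frac{k-1}{4k}\prod_{l>2}\phi(u_2-u_l)\,\phi(u_l-u_1)\cdot G(u')
=\frac{k-1}{4k}\prod_{l>2}W(u_2-u_l)\cdot G(u').$$

In $F$, the pole comes from the sets with $2\in S$ and $1\notin S$, through the factor $W(-x)$, whose residue is $(k-1)/k$. Each $l>2$ contributes $W(u_2-u_l)$ if $l\notin S$ and $W(u_l-u_1)$ if $l\in S$. These two values are equal on the hyperplane. The residue of $F$ is thus
$$\frac{k-1}{k}\prod_{l>2}W(u_2-u_l)\cdot F(u').$$

By induction and symmetry, $F-2^nG$ has no poles and is a polynomial in $u$. As $u_1\to\infty$, $F(u)$ tends to $2c\,F(u_2,\dots,u_n)$, while $G(u)$ tends to $c\,G(u_2,\dots,u_n)$ by Proposition~\ref{props}(c). So this polynomial is zero.
\end{proof}

\section{Positivity of the coefficients}\label{positivity}

In this section $k$ is a positive real number and $\V_n$ is a real vector space.

\subsection{The operator $A(u)$}

\begin{definition}
A decreasing sequence $u$ of real numbers is {\it separated} with $N$ strings if it is divided into $N$ blocks of consecutive entries, such that neighbors in a block differ by $1$ and entries of different blocks differ by at least $1+k$. An index $i$ is {\it internal} if $u_i$ and $u_{i+1}$ lie in the same block. Let
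$$\HH=\{v\in\V_n:\ s_iv=v\text{ and }E_iv=0\text{ for all internal }i\}.$$
\end{definition}

The contents of the free cells of $\lambda/\mu$ form a separated sequence with $N(\lambda/\mu)$ strings.

Fix a separated sequence $u$, and let $u^\flat$ be obtained from $u$ by reversing each block. Define
$$\Pi=R[u\to u^\flat],\qquad B=\omega\,R[u^\flat\to u^{\op}],\qquad A(u)=B\,\Pi=\omega\,R[u\to u^{\op}].$$
We compute these operators along shortest sequences of exchanges. Every factor $R_i(x)$ then has $x>0$ and is defined. Every factor of $B$ has $x\ge1+k$, so $B$ is invertible.

\begin{lemma}\label{fusion}
The operator $\Pi$ is a projection onto $\HH$, and $\langle\Pi v,w\rangle=\langle v,w\rangle$ for all $v\in\V_n$ and $w\in\HH$. The operator $A(u)$ is self-adjoint and maps $\HH$ bijectively onto itself.
\end{lemma}

\begin{proof}
Each factor of $\Pi$ is self-adjoint and fixes $\HH$ pointwise. So $\Pi$ fixes $\HH$ pointwise, and $\langle\Pi v,w\rangle=\langle v,w\rangle$ for $w\in\HH$. For an internal index $i$, we may arrange that the last exchange in $\Pi$ takes place in positions $i$ and $i+1$. The two entries then differ by $1$, so the last factor is
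$$R_i(1)=\frac{1+s_i}{2}-\frac{E_i}{D}.$$
Its image is fixed by $s_i$ and killed by $E_i$. Hence $\Pi$ has image $\HH$.

In the same way, we may arrange that the last exchange in $R[u\to u^{\op}]$ is that of $u_i$ and $u_{i+1}$. This shows that the image of $A(u)$ lies in $\HH$. On $\HH$ the operator $A(u)$ agrees with $B$, so it is bijective there.

Finally, draw $R[u\to u^{\op}]$ as a wiring diagram in which the wires $a<b$ cross once, with parameter $u_a-u_b$. Taking the adjoint and conjugating by $\omega$ turns the picture through a half turn. The result is another wiring diagram of the same kind, so it represents the same operator. Therefore $A(u)$ is self-adjoint.
\end{proof}

\subsection{The forms $G_m$}

For $m\ge0$ define a real bilinear form on $\V_n$ by
$$G_m(v,w)=\int\langle v,w\rangle\,p_m(c)\,d\sigma(c).$$
An operator that is self-adjoint for $\langle\ ,\ \rangle$ and does not involve $c$ is self-adjoint for each $G_m$.

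We need the following known fact \cite{HW,ZJ}. The span of the perfect matchings of $2r$ points is the direct sum of the Specht modules $S^{2\tau}$, where $\tau$ runs over the partitions of $r$. The operator with matrix $(D^{\#\text{loops}})$ acts on $S^{2\tau}$ as the scalar
\begin{equation}\label{eigen}
\prod_{(i,j)\in\tau}(D+2j-i-1),
\end{equation}
where $i$ is the row index and $j$ is the column index.

\begin{lemma}\label{psd}
If $D$ is an integer or $D\ge N$, then $G_m$ is positive semidefinite on $\HH$.
\end{lemma}

\begin{proof}
Let $z_m\in\V_m$ be the image of $\sing^{\otimes m}$ under the projection $\Pi$ for a single string of length $m$. It is $\sing^{\otimes m}$ plus a combination of diagrams having arcs. Hence $\langle z_m,z_m\rangle=\langle z_m,\sing^{\otimes m}\rangle$ is a monic polynomial of degree $m$ in $c$.Suppose for the moment that $D$ is a large integer. The tensor $z_m(\xi)$ is symmetric and traceless, so its pairing with $\xi'^{\otimes m}$ is a zonal spherical harmonic of degree $m$ in $\xi'$. It follows that $\langle z_m,z_m\rangle=p_m(c)$. For $v\in\V_n$ put
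$$\hat v=\int v(\xi)\otimes z_m(\xi)\,d\xi,$$
where $d\xi$ is the uniform probability measure on the unit sphere. The inner product of two independent uniform unit vectors has law $\sigma$. Therefore
\begin{equation}\label{hat}
\langle\hat v,\hat w\rangle=G_m(v,w).
\end{equation}

The average of $\xi^{\otimes 2r}$ is the sum of all perfect matchings divided by $D(D+2)\cdots(D+2r-2)$, and odd powers average to zero. So $\hat v$ is a combination of perfect matchings of $n+m$ points. Its coefficients are rational in $k$ and have no poles for $k>0$. This defines $\hat v$ for every $k>0$. Since the moments of $\sigma$ are rational in $k$, equation \eqref{hat} holds for every $k>0$ as well.

Now let $v\in\HH$. Then $\hat v$ is fixed by a Young subgroup with at most $N+1$ blocks, namely the $N$ strings and the last $m$ points. By Young's rule, it has components only in those $S^{2\tau}$ with $\ell(\tau)\le N+1$. For these $\tau$, every factor of \eqref{eigen} is at least $D-N$, which settles the case $D\ge N$. If $D$ is an integer, then \eqref{eigen} is zero for $\ell(\tau)>D$ and positive otherwise. In both cases $G_m(v,v)=\langle\hat v,\hat v\rangle\ge0$.
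\end{proof}

\begin{lemma}\label{posop}
If $D$ is an integer or $D\ge N$, then $G_m(v,A(u)v)\ge0$ for all $v\in\HH$.
\end{lemma}

\begin{proof}
For $s\ge0$, let $u(s)$ be obtained from $u$ by adding $(N-i)s$ to the entries of the $i^{th}$ block. This sequence is separated and has the same space $\HH$. As $s\to\infty$, every factor of $B$ tends to a transposition, and $B$ tends to the permutation that reverses each block. So the restriction of $A(u(s))$ to $\HH$ tends to the identity.

By Lemma~\ref{psd}, the quotient of $\HH$ by the radical of $G_m$ is a Euclidean space. By Lemma~\ref{fusion}, each $A(u(s))$ induces a self-adjoint operator on it, and this operator is surjective. Its eigenvalues are real and nonzero. They depend continuously on $s$ and tend to $1$ as $s\to\infty$. They are therefore positive at $s=0$.
\end{proof}

\subsection{The norm formula}

\begin{proposition}\label{norm}
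Let $u_1>\dots>u_n$ be the contents of the free cells of $\lambda/\mu$. For every $k>0$, the vector $v=B^{-1}e^*(u)$ is defined and lies in $\HH$, and
$$P_{\lambda/\mu}(y^{-1},y)=2^nC\,\langle v,A(u)v\rangle ,$$
where $C>0$ is as in Proposition~\ref{subset}.
\end{proposition}

\begin{proof}
The denominators $u_a-u_b+k$ of $e^*(u)$, with $a<b$, are positive, and $B$ is invertible. So $v$ is defined and depends continuously on $k>0$. By continuity it suffices to treat the case in which $k$ is not an integer.

In that case no difference $u_a-u_b$ equals $k$, and $e(u)$ is defined by Proposition~\ref{props}(b). Proposition~\ref{props}(a) gives $e^*(u)=A(u)e(u)=B\,\Pi e(u)$. Hence $v=\Pi e(u)\in\HH$ and $e^*(u)=A(u)v\in\HH$. By Lemma~\ref{fusion},
$$\langle e(u),e^*(u)\rangle=\langle\Pi e(u),e^*(u)\rangle=\langle v,A(u)v\rangle .$$
Propositions~\ref{subset} and~\ref{pairing} complete the proof.
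\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The coefficient is zero unless $|\nu|=|\lambda|-|\mu|$, $\mu\subseteq\lambda$, and every column of $\lambda/\mu$ has at most two cells. In the remaining case, Lemma~\ref{geg} and Proposition~\ref{norm} show that $f^\lambda_{\mu\nu}(\alpha)$ is a positive multiple of $G_m(v,A(u)v)$, where $m=\nu_1-\nu_2$. Since $D=2/\alpha+2$, the hypothesis says that $D$ is an integer or that $D\ge N(\lambda/\mu)$. Lemma~\ref{posop} applies.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{three}]
The coefficient vanishes unless $\mu,\nu\subseteq\lambda$, so it can be computed in three variables. There, multiplying a Jack polynomial by $x_1x_2x_3$ adds $1$ to each of its three parts. Subtracting $\nu_3$ from the three parts of $\nu$ and of $\lambda$ therefore leaves $f^\lambda_{\mu\nu}$ unchanged. We may thus assume that $\nu$ has at most two rows. Since $N(\lambda/\mu)\le3$ and $2/\alpha\ge1$, Theorem~\ref{main} applies.
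\end{proof}

By \cite[VI.(7.3)]{Mac}, the coefficient $f^{\lambda'}_{\mu'\nu'}(1/\alpha)$ is a positive multiple of $f^\lambda_{\mu\nu}(\alpha)$. Both results therefore have transposed forms.

\begin{cor}
If $\nu$ has at most two columns, then $f^\lambda_{\mu\nu}(\alpha)\ge0$ whenever $2\alpha$ is a positive integer or $2\alpha\ge\lambda_1-2$. If $\lambda$ has at most three columns, then $f^\lambda_{\mu\nu}(\alpha)\ge0$ for all $\mu,\nu$ and all $\alpha\ge\frac12$.
\end{cor}

Our last consequence concerns the multivariate Bessel functions $\mathcal J_a(x)$ in $r$ variables. For $a_1\ge\dots\ge a_r\ge0$, the function $\mathcal J_a(x)$ is the limit of $P_\lambda(e^{x/s})/P_\lambda(1^r)$ as $s\to\infty$ and $\lambda/s\to a$ \cite[Section 4]{OO}. Whether $\mathcal J_a\mathcal J_b$ is always an average of Bessel functions is the positivity problem for sums of $\beta$-random matrices, with $\beta=2/\alpha$; see \cite{GM}. In three variables, a related product formula for the Jack polynomials, in the variable $x$ rather than in the index, was obtained by Bakry and Zribi \cite{BZ}.

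\begin{cor}
Suppose that $\beta=2/\alpha$ is an integer or that $\beta\ge r-2$. Let $a_1\ge\dots\ge a_r\ge0$, and let $b=(b_1,b_2,0,\dots,0)$ with $b_1\ge b_2\ge0$. Then there is a compactly supported probability measure $M$ such that $\mathcal J_a\mathcal J_b=\int\mathcal J_d\,dM(d)$.
\end{cor}

\begin{proof}
Put $\mu_i=\lfloor sa_i\rfloor$, $\nu_i=\lfloor sb_i\rfloor$, and $\bar P_\lambda=P_\lambda/P_\lambda(1^r)$. By Theorem~\ref{main}, in $r$ variables we have $\bar P_\mu\bar P_\nu=\sum_\lambda\pi_\lambda\bar P_\lambda$ with $\pi_\lambda\ge0$. Evaluating at $1^r$ gives $\sum_\lambda\pi_\lambda=1$. The probability measures $\sum_\lambda\pi_\lambda\delta_{\lambda/s}$ are supported in a fixed compact set. Any of their weak limit points as $s\to\infty$ can be taken for $M$.
\end{proof}

\end{document}
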